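\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\RCM}{\mathrm{RCM}}
\newcommand{\RRR}{\mathrm{RRR}}

\begin{document}

\title{A Randomized $\frac65$-Approximation for Strategic Facility Location\\ in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of placing one facility in the Euclidean plane when agents may misreport their locations and the objective is the sum of their distances to the facility.
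The best known strategyproof mechanism takes the coordinate-wise median along randomly rotated axes. Its approximation ratio is $\frac4\pi\approx1.273$ (Barak 2026; Chan, Lin, and Wang 2026).
We show that $\frac4\pi$ is not optimal.
Our mechanism keeps the random axes and replaces the two medians by order statistics whose ranks are drawn from the middle sixth of the population.
It is strategyproof for every outcome of its random choices, and its approximation ratio is below $\frac65$ for every number of agents.
The proof accounts for the amount by which the $\ell_1$ distance overestimates the Euclidean distance, following an idea that Chan, Lin, and Wang used on the circle.
The analysis is nearly exact: the ratio of the mechanism lies between $1.1944$ and $1.1992$.
We also prove that no mixture of Random Dictator with randomly rotated order statistics has a ratio below $\frac{8}{4+\pi}\approx1.120$.
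\end{abstract}

\section{Introduction}

In strategic facility location, a planner chooses a point on the basis of locations reported by agents, each of whom wants the point to be near her.
Payments are not available, so the rule itself must make truthful reporting a dominant strategy.
The model describes the siting of a public facility, and also a collective decision on several numerical issues.
Since the work of Procaccia and Tennenholtz~\cite{PT13}, it has been the standard setting in which to measure how much efficiency is lost to strategyproofness.

For the utilitarian social cost, which is the total distance from the agents to the facility, nothing is lost on the line: the median is both strategyproof and optimal~\cite{Moulin80,PT13}.
In the Euclidean plane the optimal point is the geometric median, and it can be manipulated.
The usual substitute is the \emph{coordinate-wise median}, whose approximation ratio is $\sqrt2$~\cite{Meir19,GH23}.
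Goel and Hann-Caruthers~\cite{GH23} proved that no deterministic anonymous strategyproof mechanism does better.

Barak~\cite{Barak26} and, independently, Chan, Lin, and Wang~\cite{CLWplane} showed that randomization helps.
They choose the coordinate axes uniformly at random before taking medians, and obtain the ratio $\frac4\pi$.
We call this mechanism the \emph{Rotated Coordinate-wise Median} ($\RCM$).
Its analysis is tight (see Example~\ref{ex:median}).
The other standard family of randomized mechanisms, whose limitations are also studied in~\cite{Barak26}, consists of \emph{Random Dictator} ($\RD$) and other rules that always return a reported location.
These cannot beat $\frac4\pi$ either: if many agents are evenly spaced on a unit circle, their average distance to any one of them tends to $\frac4\pi$.
These results leave open whether any strategyproof mechanism in the plane has a ratio below $\frac4\pi$.

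\subsection{Our Results}

We answer this question affirmatively with a mechanism whose ratio is below $\frac65$.
Table~\ref{tab:results} compares it with the earlier mechanisms.

\begin{table}[H]
\centering
\caption{Strategyproof mechanisms for the social cost in the Euclidean plane.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Mechanism & Approximation ratio & Reference\\
\midrule
Random Dictator & $2-\frac2n$ & \cite{AFPT09}\\[2pt]
Coordinate-wise median & $\sqrt2\approx1.414$ & \cite{Meir19,GH23}\\[2pt]
Rotated Coordinate-wise Median & $\frac4\pi\approx1.273$ & \cite{Barak26,CLWplane}\\[2pt]
Rotated Random Rank & between $1.1944$ and $1.1992$ & this paper\\
\bottomrule
\end{tabular}
\end{table}

Our \emph{Rotated Random Rank} ($\RRR$) mechanism draws random axes and two random ranks between roughly $\frac{5n}{12}$ and $\frac{7n}{12}$.
Along each axis it selects the reported coordinate of the corresponding rank.
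None of these random choices depends on the reports, and the mechanism remains strategyproof if they are announced in advance.

The analysis builds on the recent $\frac32$-approximation of Chan, Lin, and Wang~\cite{CLWcircle} for the circle.
Rogowski and Dziubi\'nski~\cite{RD25} had bounded the cost of a mechanism on the circle by passing to a larger and simpler line metric.
Chan et al.\ keep the difference between the two metrics as a \emph{saving}, and show that it pays for the excess of the simpler bound.
In the plane, the simpler metric is the $\ell_1$ distance along the random axes.
The coordinate-wise median minimizes the $\ell_1$ social cost, and a randomly rotated unit vector has expected $\ell_1$ length $\frac4\pi$.
These two facts give the ratio of $\RCM$, and the argument discards the saving $\|\cdot\|_1-\|\cdot\|_2$.

There are two obstacles to using this saving.
First, on the worst instances for $\RCM$ there is none, because almost every agent shares a coordinate with the facility.
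Such instances depend on a near tie between two groups of agents, and random ranks break the tie in both directions.
They also increase the $\ell_1$ cost, so the two effects must be balanced.
Second, the saving depends on both coordinates at once, and part of it is earned by agents located at the optimum, who contribute nothing to the optimal cost.
We transfer this part to other agents by inclusion--exclusion over pairs of half-planes.
The result is a bound with one term per agent, depending only on her position relative to the optimum.
This term is a convex function, and its average over the rotation can be bounded from its values in five directions.

Finally, we prove two limitations.
A profile with $24$ agents shows that our bound for $\RRR$ is within $0.005$ of its true ratio.
Moreover, no other distribution of ranks gives a ratio below $\frac8{4+\pi}$, even in a mixture with $\RD$.
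We do not determine the best ratio over all strategyproof mechanisms.

\subsection{Other Related Work}

We mention only the work closest to ours. The survey~\cite{survey} covers other models.

\paragraph{Characterizations.}
On the line, Moulin~\cite{Moulin80} described the strategyproof rules as generalized medians, a class that contains all order statistics.
Border and Jordan~\cite{BJ83} studied coordinate-wise rules in higher dimensions.
Jia~\cite{Jia26} recently proved further rigidity and optimality results for the coordinate-wise median among deterministic mechanisms.

\paragraph{Random rotations and order statistics.}
Durocher and Kirkpatrick~\cite{DK09} averaged medians over all directions to approximate the geometric median within $\frac4\pi$, without incentive constraints.
The exact ratio of $\RCM$ is studied further in~\cite{Song26}.
Coordinate-wise order statistics are the percentile mechanisms of Sui, Boutilier, and Sandholm~\cite{SBS13}, and lotteries over ranks on the line were used by Feldman, Fiat, and Golomb~\cite{FFG16}.
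For an egalitarian objective, Barak and Talgam-Cohen~\cite{BT26} return a random corner of a randomly rotated bounding box, which amounts to using extreme ranks.
Thus the ingredients of $\RRR$ are known. Our contribution is the distribution of the ranks and its analysis for the social cost.

\paragraph{Higher dimensions.}
Gravin and Jia~\cite{GJ25} proved that the ratio of the coordinate-wise median is at most $\sqrt{6\sqrt3-8}\approx1.547$ in every Euclidean space.
Barak~\cite{Barak26} also considered its rotated version in higher dimensions.

\section{Preliminaries}\label{sec:model}

There are $n$ agents, and agent $i$ is located at $x_i\in\R^2$.
We write $\mathbf x=(x_1,\dots,x_n)$ for the profile, $\|\cdot\|$ for the Euclidean norm, and $(t)_+=\max\{t,0\}$.
A randomized mechanism $f$ maps each profile to a distribution over $\R^2$.
It is \emph{strategyproof} if
\[
 \E_{Y\sim f(\mathbf x)}\|x_i-Y\|\le \E_{Y\sim f(x_i',\mathbf x_{-i})}\|x_i-Y\|
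\]
for all $\mathbf x$, $i$, and $x_i'$.
It is \emph{universally strategyproof} if it is a lottery, independent of the reports, over deterministic strategyproof mechanisms. This property implies strategyproofness.
It is \emph{anonymous} if the order of the reports does not matter.

Let $\SC(\mathbf x,y)=\sum_i\|x_i-y\|$ and $\OPT(\mathbf x)=\min_y\SC(\mathbf x,y)$.
The \emph{approximation ratio} of $f$ is the least $\rho$ such that
$\E_{Y\sim f(\mathbf x)}\SC(\mathbf x,Y)\le\rho\,\OPT(\mathbf x)$ for all $n$ and $\mathbf x$.

\paragraph{Randomized mechanisms.}
An angle $\theta$ determines the axes $e_1=(\cos\theta,\sin\theta)$ and $e_2=(-\sin\theta,\cos\theta)$.
The coordinates of a point $y$ are $y^{(j)}=\langle y,e_j\rangle$, and we put $\|y\|_1=|y^{(1)}|+|y^{(2)}|$.
Given $r_1,r_2\in\{1,\dots,n\}$, the \emph{rank rule} $(\theta,r_1,r_2)$ returns the point whose $j$-th coordinate is the $r_j$-th smallest of $x_1^{(j)},\dots,x_n^{(j)}$.

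Every rank rule is anonymous and strategyproof.
Indeed, fix the reports of all agents but one.
The $j$-th coordinate of the facility is the $j$-th coordinate of the remaining report, clipped to an interval determined by the others.
So the facility is the point of a fixed, possibly unbounded, rectangle that is nearest to this report, and reporting the truth is optimal.

\begin{mechanism}[Random Dictator ($\RD$)]
Return the report of a uniformly random agent.
\end{mechanism}

\begin{mechanism}[Rotated Coordinate-wise Median ($\RCM$)]
Draw $\theta$ uniformly from $[0,2\pi)$ and apply the rank rule $(\theta,\lceil n/2\rceil,\lceil n/2\rceil)$.
\end{mechanism}

Our mechanism perturbs the two ranks. The sizes of the two perturbations have a fixed sum.

\begin{mechanism}[Rotated Random Rank ($\RRR$)]
Draw $\theta$ uniformly from $[0,2\pi)$.
Independently, draw $T$ uniformly from $[0,1]$ and let $(S_1,S_2)=(\pm T,\pm(1-T))$, with two independent uniform signs.
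Apply the rank rule $(\theta,r_1,r_2)$, where
\[
 r_j=\left\lceil n\left(\frac12+\frac{S_j}{12}\right)\right\rceil,\qquad j=1,2.
\]
\end{mechanism}

Each $S_j$ is uniform on $[-1,1]$.
The distribution of $(S_1,S_2)$ does not change if we swap the entries or negate either of them.
For $u,v\in[-1,1]$, define
\[
 J(u,v)=\Pr[S_1\le u,\ S_2\le v],\qquad K(u,v)=\Pr[S_1>u,\ S_2>v].
\]
Both functions are symmetric, and inclusion--exclusion gives
\begin{equation}\label{eq:JK}
 K(u,v)=J(u,v)-\frac{u+v}{2}.
\end{equation}

\section{Upper Bound}\label{sec:upper}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every $n$, the mechanism $\RRR$ is anonymous and universally strategyproof, and its approximation ratio in the Euclidean plane is at most $1.1992<\frac65$.
\end{theorem}

The first two properties hold because $\RRR$ is a fixed lottery over rank rules.
Before turning to the ratio, we show that the bound is almost attained and explain why the ranks must be perturbed.

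\begin{proposition}[Near-tightness for $\RRR$]\label{prop:tight}
The approximation ratio of $\RRR$ is at least $\frac12+\frac{24}{11\pi}>1.1944$.
\end{proposition}

\begin{proof}
Place $13$ agents at the origin and $11$ agents at a unit vector $x$, so that $\OPT=11$.
Fix axes in which both coordinates of $x$ are nonzero. Let $\sigma_1,\sigma_2$ be their signs and $a_1,a_2$ their absolute values.
Since $r_j=\lceil12+2S_j\rceil$, the $j$-th coordinate of the facility is almost surely $x^{(j)}$ if $\sigma_jS_j>\frac12$, and $0$ otherwise.
The two events $\sigma_jS_j>\frac12$ are disjoint and have probability $\frac14$ each.
The expected social cost is therefore
\[
 \tfrac12\cdot11+\tfrac14(13a_1+11a_2)+\tfrac14(13a_2+11a_1)=\tfrac{11}2+6(a_1+a_2).
\]
The average of $a_1+a_2$ over $\theta$ is $\frac4\pi$.
\end{proof}

\begin{example}\label{ex:median}
Place $k$ agents at each of $(-\frac12,0)$ and $(\frac12,0)$, and one agent at $(0,\sqrt k)$. Then $\OPT=k+O(\sqrt k)$.
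Fix $\theta$ that is not a multiple of $\frac\pi2$, and consider the rectangle, aligned with the axes, that has the two groups at opposite corners.
For large $k$ the single agent is extreme in both coordinates. She breaks one tie in favor of each group, so $\RCM$ returns an unoccupied corner.
Its social cost is $k(|\cos\theta|+|\sin\theta|)+O(\sqrt k)$, and its expected ratio tends to $\frac4\pi$.
Under $\RRR$ the single agent is pivotal with vanishing probability, and the four corners are equally likely in the limit.
The expected ratio on these profiles tends to $\frac12+\frac2\pi\approx1.137$.
\end{example}

\subsection{Setup}\label{subsec:setup}

Rank rules commute with translations, so we assume that the origin is an optimal location.
We fix $\theta$ until the proof of Theorem~\ref{thm:main}.
Let $Y$ be the facility chosen by $\RRR$ for this $\theta$, and let $X$ be the location of a uniformly random agent, independent of $Y$.
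The expected social cost given $\theta$ is $n\,\E\|X-Y\|$, and $\OPT=n\,\E\|X\|$.

For $a,b\ge0$, define the \emph{saving} and the constant $\gamma$ by
\[
 D(a,b)=a+b-\sqrt{a^2+b^2},\qquad \gamma=D(1,1)=2-\sqrt2.
\]
For a point $y$, write $D(y)=D(|y^{(1)}|,|y^{(2)}|)$. Then
\begin{equation}\label{eq:split}
 \E\|X-Y\|=\E\|X-Y\|_1-\E D(X-Y).
\end{equation}
On the nonnegative quadrant, $D$ is positively homogeneous and nondecreasing in each argument.
In particular, $D(a,b)\ge\gamma\min\{a,b\}$.
By the triangle inequality, it is also superadditive there.

A \emph{cut} is a half-plane
\[
 H_{j,\sigma}(z)=\{y:\sigma y^{(j)}>z\},\qquad j\in\{1,2\},\quad \sigma\in\{-1,1\},\quad z\ge0.
\]
We write $\int\varphi(H)\,dH$ for $\sum_{j,\sigma}\int_0^\infty\varphi(H_{j,\sigma}(z))\,dz$.
The \emph{mass} and the \emph{index} of a cut $H$ are
\[
 F(H)=\Pr[X\in H],\qquad u(H)=\max\bigl\{-1,\min\{1,\,6-12F(H)\}\bigr\}.
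\]
The indices determine which cuts contain the facility.

\begin{lemma}[Crossing probabilities]\label{lem:cross}
Every cut $H$ satisfies $\Pr[Y\in H]=\frac{1-u(H)}2$.
If $H$ and $H'$ are cuts in different coordinates, then $Y$ lies in neither with probability $J(u(H),u(H'))$, and in both with probability $K(u(H),u(H'))$.
\end{lemma}

\begin{proof}
Let $H=H_{j,\sigma}(z)$ have mass $F$, and note that $nF$ is an integer.
If $\sigma=1$, then $Y\in H$ exactly when $r_j>n-nF$, that is, when $S_j>6-12F$.
If $\sigma=-1$, then $Y\in H$ exactly when $r_j\le nF$, that is, when $-S_j\ge6-12F$.
In both cases the event $Y\in H$ agrees almost surely with the event $\sigma S_j>u(H)$.
The claims follow from the symmetries of $(S_1,S_2)$.
\end{proof}

We next assign cuts to agents.
For a point $x$, let $\sigma_j$ be the sign of $x^{(j)}$, with $\sigma_j=1$ if $x^{(j)}=0$. For $\xi\in(0,1)$, put
\[
 H_j(x,\xi)=H_{j,\sigma_j}\bigl(\xi|x^{(j)}|\bigr).
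\]
If $x^{(j)}\ne0$, these are the cuts in coordinate $j$ with $z>0$ that contain $x$.
From now on $\xi$ is uniform on $(0,1)$ and independent of $X$ and $Y$, and we set
\[
 A_j=|X^{(j)}|,\qquad U_j=u\bigl(H_j(X,\xi)\bigr).
\]
Exchanging the order of integration gives, for every continuous function $\varphi$ on $[-1,1]$,
\begin{equation}\label{eq:share}
 \int F(H)\,\varphi(u(H))\,dH=\E\bigl[A_1\varphi(U_1)+A_2\varphi(U_2)\bigr].
\end{equation}
In words, a cost attached to a cut can be shared equally among the agents in that cut.

\begin{table}[H]
\centering
\caption{Notation for the proof of Theorem~\ref{thm:main}.}
\begin{tabular}{ll}
\toprule
\textbf{Notation} & \textbf{Meaning}\\
\midrule
$X$, $Y$ & A random agent and the random facility, for fixed axes.\\
$D$, $\gamma$ & The $\ell_1$ length minus the Euclidean length, and $\gamma=2-\sqrt2$.\\
$F(H)$, $u(H)$ & The mass and the index of the cut $H$.\\
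$J$, $K$ & The probabilities that $Y$ is in neither, or in both, of two cuts.\\
$A_j$, $U_j$ & $|X^{(j)}|$, and the index of a random cut between $X$ and the origin.\\
$w$, $c$ & The transferred saving \eqref{eq:w} and the excess cost \eqref{eq:c}.\\
$G$ & The bound \eqref{eq:G} on the total charge to one agent.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Fixed Axes}\label{subsec:fixed}

We treat the two terms of \eqref{eq:split} separately and then combine them agent by agent.

\begin{lemma}[$\ell_1$ cost]\label{lem:l1}
We have
\[
 \E\|X-Y\|_1=\int\Bigl(F(H)+\frac{1-u(H)}2\bigl(1-2F(H)\bigr)\Bigr)\,dH .
\]
\end{lemma}

\begin{proof}
The $\ell_1$ distance between two points is the measure of the set of cuts that contain exactly one of them.
Let $P=\Pr[Y\in H]$ and $F=F(H)$.
By independence, $H$ contains exactly one of $X$ and $Y$ with probability $F(1-P)+P(1-F)=F+P(1-2F)$.
Now apply Lemma~\ref{lem:cross}.
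\end{proof}

The saving has two sources.
The facility may fall short of an agent in both coordinates, or it may overshoot her in both.
We transfer the second kind of saving to the agents who lie in both of the cuts concerned.
The transfer has a price on cuts that contain a majority, and we limit this price by capping the amount transferred. Define
\begin{equation}\label{eq:w}
 w(u,v)=\min\Bigl\{\gamma K(u,v),\ \frac1{10}\Bigr\}.
\end{equation}

\begin{lemma}[Saving bound]\label{lem:saving}
We have
\[
 \E D(X-Y)\ \ge\ \E\bigl[D(A_1,A_2)\,J(U_1,U_2)+\min\{A_1,A_2\}\,w(U_1,U_2)\bigr]
 -\frac1{10}\int\bigl(2F(H)-1\bigr)_+\,dH .
\]
\end{lemma}

\begin{proof}
Among the cuts in coordinate $j$, let $\alpha_j$ be the measure of those that contain $X$ but not $Y$, and let $\beta_j$ be the measure of those that contain $Y$ but not $X$.
Then $|X^{(j)}-Y^{(j)}|=\alpha_j+\beta_j$. By superadditivity,
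\begin{equation}\label{eq:two}
 D(X-Y)\ge D(\alpha_1,\alpha_2)+D(\beta_1,\beta_2).
\end{equation}

We begin with the first term.
Given $X$ and $Y$, let $\lambda$ be the probability over $\xi$ that $Y$ lies in neither $H_1(X,\xi)$ nor $H_2(X,\xi)$.
Then $\alpha_j\ge\lambda A_j$ for both $j$, and so $D(\alpha_1,\alpha_2)\ge\lambda D(A_1,A_2)$.
Taking expectations and using Lemma~\ref{lem:cross}, we get
\begin{equation}\label{eq:own}
 \E D(\alpha_1,\alpha_2)\ge\E\bigl[D(A_1,A_2)\,J(U_1,U_2)\bigr].
\end{equation}

For the second term, consider signs $\sigma=(\sigma_1,\sigma_2)$, a level $z\ge0$, and the two cuts $H=H_{1,\sigma_1}(z)$ and $H'=H_{2,\sigma_2}(z)$. Define
\[
 K_\sigma(z)=\Pr[Y\in H\cap H'],\qquad
 W_\sigma(z)=\Pr[X\in H\cap H'],\qquad
 V_\sigma(z)=\Pr[X\notin H\cup H'].
\]
A level $z$ with $Y\in H\cap H'$ and $X\notin H\cup H'$ counts toward both $\beta_1$ and $\beta_2$.
For a given $Y$, this can happen for at most one $\sigma$.
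Since $D(\beta_1,\beta_2)\ge\gamma\min\{\beta_1,\beta_2\}$, independence yields
\begin{equation}\label{eq:over}
 \E D(\beta_1,\beta_2)\ge\sum_\sigma\int_0^\infty\gamma K_\sigma(z)V_\sigma(z)\,dz.
\end{equation}
Let $w_\sigma=\min\{\gamma K_\sigma,\frac1{10}\}$.
By inclusion--exclusion, $V_\sigma=W_\sigma+1-F(H)-F(H')$. Hence
\begin{equation}\label{eq:transfer}
 \gamma K_\sigma V_\sigma\ \ge\ w_\sigma V_\sigma\ \ge\ w_\sigma W_\sigma
 -\frac1{10}\Bigl(F(H)-\frac12\Bigr)_+-\frac1{10}\Bigl(F(H')-\frac12\Bigr)_+ .
\end{equation}
Each cut occurs for exactly two sign vectors $\sigma$.
After summing over $\sigma$ and integrating over $z$, the subtracted terms therefore total $\frac1{10}\int(2F(H)-1)_+\,dH$.

It remains to bound the contribution of $w_\sigma W_\sigma$.
Let $B=\min\{A_1,A_2\}$, and let $\sigma(X)$ be the sign vector of $X$.
The point $X$ lies in $H\cap H'$ exactly when $\sigma=\sigma(X)$ and $z<B$. Thus
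\begin{equation}\label{eq:credit}
 \sum_\sigma\int_0^\infty w_\sigma(z)W_\sigma(z)\,dz
 =\E\bigl[B\,w_{\sigma(X)}(\xi B)\bigr]\ \ge\ \E\bigl[B\,w(U_1,U_2)\bigr].
\end{equation}
For the inequality, note that $\xi B\le\xi A_j$. So the two cuts at level $\xi B$ contain $H_1(X,\xi)$ and $H_2(X,\xi)$, respectively, and Lemma~\ref{lem:cross} gives $K_{\sigma(X)}(\xi B)\ge K(U_1,U_2)$.
The lemma follows from \eqref{eq:two}--\eqref{eq:credit}.
\end{proof}

We now merge the price of the transfer with the $\ell_1$ cost. Define
\begin{equation}\label{eq:c}
 c(u)=\begin{cases}
 \dfrac{u(1-u)}{6-u}, & 0\le u\le1,\\[3mm]
 \dfrac{u(\frac45-u)}{6-u}, & -1\le u\le0.
 \end{cases}
\end{equation}
This function is continuous, nonnegative on $[0,1]$, and nonpositive on $[-1,0]$.
For $a\ge b\ge0$, let
\begin{equation}\label{eq:G}
 G(a,b)=\max_{u,v\in[-1,1]}\Bigl\{a\bigl(1+c(u)\bigr)+b\bigl(1+c(v)\bigr)-D(a,b)\,J(u,v)-b\,w(u,v)\Bigr\}.
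\end{equation}

\begin{lemma}[Reduction to one agent]\label{lem:agent}
For every profile and every $\theta$,
\[
 \E\|X-Y\|\le\E\,G\bigl(\max\{A_1,A_2\},\min\{A_1,A_2\}\bigr).
\]
\end{lemma}

\begin{proof}
We claim that every cut, with mass $F$ and index $u$, satisfies
\begin{equation}\label{eq:cut}
 \frac{1-u}2(1-2F)+\frac1{10}(2F-1)_+\le F\,c(u).
\end{equation}
If $\frac5{12}\le F\le\frac7{12}$, then $1-2F=\frac u6$ and $F=\frac{6-u}{12}$.
Both sides then equal $\frac1{12}u(1-u)$ for $u\ge0$, and $\frac1{12}u(\frac45-u)$ for $u\le0$.
If $F<\frac5{12}$, then $u=1$ and both sides vanish.
If $F>\frac7{12}$, then $u=-1$ and the left-hand side is
\[
 -\tfrac9{10}\bigl(2-\tfrac1F\bigr)F\le-\tfrac9{35}F=F\,c(-1).
\]
This proves \eqref{eq:cut}.

Substitute Lemmas~\ref{lem:l1} and~\ref{lem:saving} into \eqref{eq:split}.
By \eqref{eq:cut}, the two integrals over cuts add up to at most $\int F(H)\bigl(1+c(u(H))\bigr)\,dH$.
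By \eqref{eq:share}, we obtain
\[
 \E\|X-Y\|\le\E\Bigl[\sum_{j=1}^2A_j\bigl(1+c(U_j)\bigr)-D(A_1,A_2)J(U_1,U_2)-\min\{A_1,A_2\}\,w(U_1,U_2)\Bigr].
\]
The functions $D$, $J$, and $w$ are symmetric, so the expression in brackets is at most the value of $G$ in the statement.
\end{proof}

\subsection{Averaging over the Axes}\label{subsec:average}

The function $G$ depends neither on the profile nor on $n$.
We bound it in closed form by separating the two variables in \eqref{eq:G}.
The first lemma handles one variable.

\begin{lemma}\label{lem:scalar}
For all $u\in[-1,1]$ and $s\in\R$, we have $c(u)-su\le\ell(s)$, where
\[
 \ell(s)=\begin{cases}
 \displaystyle\max_{p\in\{5,\,26/5\}}\bigl(\sqrt{6-6s}-\sqrt p\,\bigr)^2, & s<\frac38,\\[3mm]
 s-\frac9{35}, & s\ge\frac38.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Put $y=6-u$. Let $p=5$ if $u\ge0$, and $p=\frac{26}5$ otherwise.
Then $c(u)=6+p-y-\frac{6p}y$.
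For $s<\frac38$, the AM--GM inequality gives
\[
 c(u)-su=(6-6s)+p-(1-s)y-\frac{6p}{y}\le(6-6s)+p-2\sqrt{(6-6s)p}\le\ell(s).
\]
Next, $c'(u)=1-\frac{6p}{y^2}$ is at most $\frac16$ on $(0,1)$ and at most $\frac{89}{245}<\frac38$ on $(-1,0)$.
So for $s\ge\frac38$ the function $c(u)-su$ is decreasing, and its value at $u=-1$ is $s-\frac9{35}$.
\end{proof}

\begin{lemma}[Four closed-form bounds]\label{lem:four}
Let $a\ge b>0$ and $D=D(a,b)$. Then $G(a,b)\le\max_{1\le k\le4}G_k(a,b)$, where
\[
 G_k(a,b)=a+b-t_k+a\,\ell\Bigl(\frac{s_k}a\Bigr)+b\,\ell\Bigl(\frac{s_k'}b\Bigr)
\]
and the coefficients are
\[
\begin{array}{c|ccc}
 k & t_k & s_k & s_k'\\ \hline
 1 & D/4+b/10 & D/4 & D/4\\
 2 & (D+\gamma b)/4 & (D-\gamma b)/4 & (D-\gamma b)/4\\
 3 & D/2+b/10 & 0 & D/2\\
 4 & (D+\gamma b)/2 & -\gamma b/2 & D/2
\end{array}
\]
Moreover, $G(1,0)\le1+\ell(0)=12-2\sqrt{30}$.
\end{lemma}

\begin{proof}
If $u<0<v$, then $c(u)\le0\le c(v)$.
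Since $a\ge b$, swapping $u$ and $v$ does not decrease the expression in \eqref{eq:G}.
We may therefore exclude this case.

Let $C=\Pr[|S_1|>|u|,\ |S_2|>|v|]=(1-|u|-|v|)_+$.
The signs of $S_1$ and $S_2$ are uniform and independent of $T$, which gives the following in the remaining cases.
\begin{itemize}
\item If $u,v\le0$, then $J(u,v)=\frac C4\ge\frac{1+u+v}4$.
\item If $u,v\ge0$, then $K(u,v)=\frac C4\ge\frac{1-u-v}4$, so $J(u,v)\ge\frac{1+u+v}4$ by \eqref{eq:JK}.
\item If $u\ge0\ge v$, then $J(u,v)=\frac{1+v}2-\frac C4=\min\bigl\{\frac{1+v}2,\frac{1+u+v}4\bigr\}$.
\end{itemize}
Using \eqref{eq:JK} once more, we see that
\[
 \Bigl(J\ge\frac{1+u+v}4\ \text{ and }\ K\ge\frac{1-u-v}4\Bigr)
 \qquad\text{or}\qquad
 \Bigl(J\ge\frac{1+v}2\ \text{ and }\ K\ge\frac{1-u}2\Bigr).
\]
Also, $w$ equals $\frac1{10}$ or $\gamma K$.
The four combinations correspond to the four rows of the table, so for some $k$,
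\[
 D\,J(u,v)+b\,w(u,v)\ge t_k+s_ku+s_k'v.
\]
For this $k$, the expression in \eqref{eq:G} is at most
\[
 a+b-t_k+a\Bigl(c(u)-\frac{s_k}au\Bigr)+b\Bigl(c(v)-\frac{s_k'}bv\Bigr),
\]
which is at most $G_k(a,b)$ by Lemma~\ref{lem:scalar}.
Finally, $G(1,0)=1+\max_uc(u)\le1+\ell(0)$.
\end{proof}

Convexity now reduces the average over all directions to five evaluations.

\begin{lemma}[Angular average]\label{lem:average}
Let $g(\psi)=G(\cos\psi,\sin\psi)$. Then $\frac4\pi\int_0^{\pi/4}g(\psi)\,d\psi\le1.1992$.
\end{lemma}

\begin{proof}
For fixed $u$ and $v$, the expression in \eqref{eq:G} is a linear function of $(a,b)$ plus $J(u,v)\sqrt{a^2+b^2}$.
As $J\ge0$, the maximum $G$ is convex and positively homogeneous on the cone $a\ge b\ge0$.

Let $\Delta=\frac\pi{16}$ and $g_m=g(m\Delta)$.
For $0\le\tau\le\Delta$, the unit vector at angle $m\Delta+\tau$ is a combination of the unit vectors at angles $m\Delta$ and $(m+1)\Delta$, with nonnegative coefficients $\frac{\sin(\Delta-\tau)}{\sin\Delta}$ and $\frac{\sin\tau}{\sin\Delta}$. Hence, for $m=0,\dots,3$,
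\[
 g(m\Delta+\tau)\le\frac{\sin(\Delta-\tau)}{\sin\Delta}\,g_m+\frac{\sin\tau}{\sin\Delta}\,g_{m+1}.
\]
Each coefficient has integral $\tan\frac\Delta2$ over $[0,\Delta]$. Therefore
\begin{equation}\label{eq:chord}
 \frac4\pi\int_0^{\pi/4}g(\psi)\,d\psi\le\frac4\pi\tan\frac\pi{32}\cdot\bigl(g_0+2g_1+2g_2+2g_3+g_4\bigr).
\end{equation}
Substituting $(a,b)=(\cos m\Delta,\sin m\Delta)$ into Lemma~\ref{lem:four} gives the following values, all rounded up.
\[
\begin{array}{c|cccc|c}
 m & G_1 & G_2 & G_3 & G_4 & \text{bound on }g_m\\ \hline
 0 & & & & & 1.0456\\
 1 & 1.1399 & 1.1429 & 1.1509 & 1.1476 & 1.1509\\
 2 & 1.2059 & 1.2141 & 1.2120 & 1.2144 & 1.2144\\
 3 & 1.2401 & 1.2570 & 1.2269 & 1.2446 & 1.2570\\
 4 & 1.2410 & 1.2716 & 1.2031 & 1.2477 & 1.2716
\end{array}
\]
The second case in the definition of $\ell$ is needed only for the argument $D/(2b)$ with $m\in\{1,2\}$.
The sum in parentheses in \eqref{eq:chord} is at most $9.5618$, and $\frac4\pi\tan\frac\pi{32}<0.12541$.
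Their product is less than $1.1992$.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an agent $i$.
When $\theta$ is uniform, the absolute values of the coordinates of $x_i$, in decreasing order, are distributed as $\|x_i\|(\cos\psi,\sin\psi)$ with $\psi$ uniform on $[0,\frac\pi4]$.
Multiply the inequality of Lemma~\ref{lem:agent} by $n$ and average it over $\theta$.
By homogeneity of $G$ and Lemma~\ref{lem:average}, the expected social cost of $\RRR$ is at most
\[
 \sum_{i=1}^n\|x_i\|\cdot\frac4\pi\int_0^{\pi/4}g(\psi)\,d\psi\le1.1992\cdot\OPT.\qedhere
\]
\end{proof}

The theorem also has a consequence in three dimensions, where the $\ell_1$ argument for rotated medians gives $\frac32$.

\begin{corollary}
In $\R^3$ there is a universally strategyproof mechanism with approximation ratio at most $\frac12+\frac{3\pi}{10}<1.443$.
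\end{corollary}

\begin{proof}
Choose a uniformly random line $L$ through the origin.
Take a median of the projections of the reports onto $L$, run $\RRR$ on their projections onto $L^\perp$, and add the two outputs.
Every realization takes order statistics along orthogonal axes, so it is strategyproof by the argument in Section~\ref{sec:model}.
Let $o$ be an optimal location, and let $P_L$ and $P_{L^\perp}$ be the projections.
By the triangle inequality and Theorem~\ref{thm:main}, the expected social cost given $L$ is at most
\[
 \sum_i\|P_L(x_i-o)\|+\frac65\sum_i\|P_{L^\perp}(x_i-o)\|.
\]
For a unit vector, the two projections have expected lengths $\frac12$ and $\frac\pi4$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

One may try to improve Theorem~\ref{thm:main} by changing the distribution of the ranks, or by mixing with $\RD$ as is done on the circle~\cite{RD25,CLWcircle}.
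We bound what these changes can achieve.
A \emph{rotated rank mechanism} applies the rank rule $(\theta,r_1,r_2)$, where $\theta$ is uniform and $(r_1,r_2)$ has any distribution that is independent of $\theta$ and of the reports.
Both $\RCM$ and $\RRR$ are of this form.

\begin{theorem}\label{thm:lower}
Every rotated rank mechanism has approximation ratio at least $\frac12+\frac2\pi\approx1.137$.
Every report-independent mixture of such a mechanism with $\RD$ has approximation ratio at least $\frac8{4+\pi}\approx1.120$.
The rank distribution and the mixing probability may depend on $n$.
\end{theorem}

\begin{proof}
Let $n$ be even, and place $\frac n2$ agents at the origin and $\frac n2$ at a unit vector $x$. Then $\OPT=\frac n2$.
The $j$-th coordinate of the facility is $\max\{0,x^{(j)}\}$ if $r_j>\frac n2$, and $\min\{0,x^{(j)}\}$ otherwise.
The pair of signs of $x^{(1)},x^{(2)}$ is uniform and independent of their absolute values and of the ranks.
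Conditioned on those values and ranks, the facility is thus at $0$ or $x$ with probability $\frac12$.
Otherwise it is at an unoccupied corner, where the social cost is $\frac n2\|x\|_1$.
Averaging over $\theta$ gives the ratio $1+\mu$, where $\mu=\frac2\pi-\frac12$. This proves the first claim.

Now run $\RD$ with probability $q$.
Since $\RD$ is optimal on the profile above, the mixture has ratio $1+(1-q)\mu$ there.
On the profile with $n-1$ agents at the origin and one at $x$, the ratio of $\RD$ is $1+\nu$, where $\nu=1-\frac2n$.
The ratio of the mixture on this profile is at least $1+q\nu$.
For every $q\in[0,1]$,
\[
 \max\{(1-q)\mu,\ q\nu\}\ge\frac{\mu\nu}{\mu+\nu}.
\]
Letting $n\to\infty$ gives the bound $1+\frac\mu{1+\mu}=\frac8{4+\pi}$.
\end{proof}

\section{Conclusion}

We have shown that $\frac4\pi$ is not the best approximation ratio of a strategyproof mechanism for the social cost in the Euclidean plane.
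Randomizing the ranks as well as the axes gives a universally strategyproof mechanism with ratio below $\frac65$.
The perturbed ranks cost slightly more in the $\ell_1$ metric, and the saving from returning to the Euclidean metric outweighs this loss.

The optimal ratio remains unknown.
For rotated rank mechanisms it lies between $\frac12+\frac2\pi$ and $\frac65$.
We chose the joint distribution of the ranks so that the two variables in \eqref{eq:G} separate, and other distributions may do better.
By Theorem~\ref{thm:lower}, a ratio below $\frac8{4+\pi}$ needs more than rotated ranks and $\RD$. Medians of a random sample of agents are a natural candidate.
It would also be interesting to know how much random ranks help in high dimensions, where the $\ell_1$ metric is no longer close to the Euclidean one.

\end{document}
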